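\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}

\title{Caterpillars in Erd\H{o}s-Hajnal, by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a subdivision of a caterpillar. Liebenau, Pilipczuk, Seymour and Spirkl proved that, for some
$\epsilon>0$, every graph with $n\ge 2$ vertices and no induced copy of $T$ has a vertex of degree at least
$\epsilon n$, or two disjoint sets of at least $\epsilon n$ vertices with no edges between them. Their main
theorem is more general, and allows sets to be measured by any monotone subadditive function.

We give a short, self-contained proof of the general theorem. The earlier proof maintains many partial
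caterpillars at once and controls them with a potential function. Ours is a direct induction on $T$, in which
a leg is added by applying the inductive hypothesis twice.
\end{abstract}

\section{Introduction}

Erd\H{o}s and Hajnal~\cite{EH} proposed the following:

\begin{thm}\label{EHconj}
{\bf Conjecture: }Each graph $H$ admits a constant $c>0$ such that all $H$-free graphs $G$ have a clique or
a stable set of size at least $|V(G)|^c$.
\end{thm}
(Graphs here are finite and simple. A {\em copy} of $H$ in $G$ is an induced subgraph isomorphic to $H$, and $G$ is
{\em $H$-free} if it has no such subgraph. Two sets of vertices are {\em anticomplete} if they are disjoint and
no edge joins them.)

One approach to \ref{EHconj} is to look for large anticomplete sets in sparse $H$-free graphs. Bousquet, Lagoutte
and Thomass\'e~\cite{BLT} found such sets when $H$ is a path, and Choromanski, Falik, Liebenau, Patel and
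Pilipczuk~\cite{hooks} treated paths with an extra leaf at the third vertex. Call a tree a {\em caterpillar
subdivision} if one of its paths passes through every vertex of degree greater than two. Liebenau, Pilipczuk,
Seymour and Spirkl~\cite{LPSS} proved:

\begin{thm}\label{counting}
If $T$ is a caterpillar subdivision, then some $\epsilon>0$ has the following property. Every $T$-free graph with
$n\ge 2$ vertices has a vertex of degree at least $\epsilon n$, or two anticomplete sets of size at least
$\epsilon n$ each.
\end{thm}

Using a theorem of R\"odl~\cite{rodl}, they deduced that the conclusion of \ref{EHconj} holds when both $T$ and its
complement are excluded. They obtained \ref{counting} from a stronger statement, which also applies to chromatic number.
A {\em mass} on $G$ is a real function $\mu$ on the subsets of $V(G)$ that is monotone under inclusion and has
$\mu(\emptyset)=0$, $\mu(V(G))=1$, and $\mu(X\cup Y)\le \mu(X)+\mu(Y)$ for disjoint $X,Y$ (and hence for all $X,Y$).
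Write $N(v)$ for the neighbourhood of a vertex $v$. The main theorem of~\cite{LPSS} is:

\begin{thm}\label{main}
If $T$ is a caterpillar subdivision, then some $\epsilon>0$ has the following property. Whenever $\mu$ is a mass on
a $T$-free graph $G$, there is a vertex $v$ with $\max(\mu(\{v\}),\mu(N(v)))\ge \epsilon$, or there are two anticomplete
sets of mass at least $\epsilon$ each.
\end{thm}

\noindent{\bf Proof of \ref{counting}, assuming \ref{main}.}\ \
Apply \ref{main} with $\mu(X)=|X|/n$. We are done unless $\mu(\{v\})\ge \epsilon$ for some $v$, that is,
$\epsilon n\le 1$. In that case take any two vertices. If they are adjacent, each has degree at least $\epsilon n$,
and otherwise they form two anticomplete sets of the required size.\bbox

Our purpose is to give a simpler proof of \ref{main}. The proof in~\cite{LPSS} splits off exponentially many disjoint
blocks of vertices, and maintains a forest of partial caterpillars whose vertices are represented by subsets of the blocks.
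The components of this forest are merged by a carefully chosen rule, and a potential function shows that one of them
eventually becomes large enough. The preprint of Liebenau and Pilipczuk~\cite{LP} runs a similar process on many blocks.
Chudnovsky, Scott, Seymour and Spirkl have proved two extensions. In~\cite{PP2} they extend \ref{main} to subdivisions
of arbitrary graphs, starting from a reworking of the same potential argument. In~\cite{PP1} they extend \ref{counting}
to all forests, by a longer argument that uses Ramsey's theorem and counting.

The proof below has no system of blocks, auxiliary forest, merging rule or potential function. They are all replaced by
one inductive step, \ref{step}, about a single set of vertices; this step is our contribution. The two lemmas that precede it
use known ideas, and we prove them in full. The first is statement 2.1 of~\cite{LPSS}. The second combines the path argument
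of Gy\'arf\'as~\cite{gyarfas}, in the form of the ``spires'' of~\cite{LPSS}, with the device from~\cite{LP,LPSS} of enlarging a
connected set until it first has many neighbours in one of several targets. Building a rooted caterpillar by successive
additions at its root is also a feature of~\cite{PP2,LPSS}. As in~\cite{LPSS}, the bound we obtain for $1/\epsilon$ is doubly
exponential.

\section{The main proof}

Here is the idea, in the case when the legs of the caterpillar are single edges. Suppose that neighbourhoods are small
and there are no two large anticomplete sets. For a rooted caterpillar $T$, we show that inside any large set there is a set $Y$
with two properties: many vertices are roots of copies of $T$ whose other vertices lie in $Y$, and many vertices have no
neighbour in $Y$.

The only real difficulty is to add a leaf at the root. Take such a set $Y_1$, and then another, $Y_2$, among the non-neighbours
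of $Y_1$. If many roots for $Y_1$ have a neighbour in $Y_2$, then $Y_2$ supplies the leaves. If not, the situation is symmetric:
each of $Y_1,Y_2$ has many roots with no neighbour in the other. Now grow a set $X$ among the common non-neighbours of $Y_1$ and $Y_2$,
until it first has many neighbours in one of these two sets of roots. It does not matter which. The roots that $X$ reaches gain
a leaf, and the other set of roots provides the non-neighbours that the induction requires. To get long legs, we also arrange that almost
every vertex with a neighbour in one of our sets begins a long induced path into that set.

For the details, let $N[X]$ be the set of vertices that lie in $X$ or have a neighbour in $X$, and put $N[v]=N[\{v\}]$.
We call $X$ {\em connected} if the subgraph $G[X]$ induced on $X$ is connected. It is convenient to rescale the mass. So until the
final theorem, $G$ is a graph and $w$ is a positive multiple of a mass on $G$, called {\em weight}, such that:
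\begin{itemize}
\item[(A1)] $w(N[v])\le 1$ for each vertex $v$; and
\item[(A2)] $w(V(G)\setminus N[X])<1$ whenever $w(X)\ge 1$.
\end{itemize}

\begin{thm}\label{component}
If $w(U)\ge 3$, then some component of $G[U]$ has weight more than $w(U)-1$.
\end{thm}
\Proof
Suppose that every component has weight less than 1. A minimal union $S$ of components with $w(S)\ge 1$ then has $w(S)<2$.
So $w(U\setminus S)>1$, contrary to (A2). Hence some component has weight at least 1, and by (A2) the rest of $U$ has weight
less than 1.\bbox

Fix an integer $\ell\ge 2$. A {\em leg for $v$ in $X$} is an induced path with $\ell$ edges that has $v$ as one end and all its
other vertices in $X$. Let $L(X)$ be the set of vertices that have a leg in $X$, and define the {\em waste} of $X$ to be
$w(N[X]\setminus L(X))$. Since $L(X)\cup L(Y)\subseteq L(X\cup Y)$, the waste of $X\cup Y$ is at most the sum of the wastes of $X$ and $Y$.

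\begin{thm}\label{grow}
Let $m\ge 1$, and let $Z,B_1,B_2\subseteq V(G)$, not necessarily disjoint, each have weight at least $3\ell m$. Then there is a set
$X\subseteq Z$, with waste at most $\ell$, such that
\begin{itemize}
\item $w(B_i\cap L(X))\ge m$ for some $i\in\{1,2\}$; and
\item $w(B_i\setminus N[X])\ge m$ for both $i\in\{1,2\}$.
\end{itemize}
\end{thm}
\Proof
We first choose connected subsets $Z_1\supseteq\cdots\supseteq Z_\ell$ of $Z$, and vertices $z_i\in Z_i$, with
$w(Z_i)\ge 3\ell-2i+1$. Obtain $Z_1$ from \ref{component}, and take any $z_1\in Z_1$. Given $Z_i,z_i$ with $i<\ell$, the set
$Z_i\setminus N[z_i]$ has weight at least $3\ell-2i\ge 3$ by (A1). By \ref{component}, it has a component with vertex set $K$, where
$w(K)\ge 3\ell-2i-1$. As $Z_i$ is connected, some $z_{i+1}\in Z_i\setminus K$ has a neighbour in $K$, and necessarily
$z_{i+1}\in N(z_i)$. Put $Z_{i+1}=K\cup\{z_{i+1}\}$. Note that $z_i\notin Z_{i+1}$, and that $z_{i+1}$ is its only neighbour in $Z_{i+1}$.

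Thus $z_1,\ldots,z_\ell$ form an induced path, and $z_1,\ldots,z_{\ell-1}$ lie outside $Z_\ell$ and have no neighbours in
$Z_\ell\setminus\{z_\ell\}$. List $Z_\ell$ as $z_\ell,\ldots,z_n$, so that each vertex after the first has an earlier neighbour,
and put $X_j=\{z_1,\ldots,z_j\}$ for $0\le j\le n$.

\medskip
\noindent(1) {\em Every $X_j$ has waste at most $\ell$.}
\medskip

Let $v\in N[X_j]\setminus N[X_\ell]$; so $j>\ell$. A shortest path from $z_1$ to $v$ in the connected graph $G[X_j\cup\{v\}]$
is induced, and must begin with $z_1,\ldots,z_\ell$. It therefore has at least $\ell$ edges, and its last $\ell$ edges form a leg for $v$.
Hence $N[X_j]\setminus L(X_j)\subseteq N[X_\ell]$, and (1) follows from (A1).

\medskip
Since $\ell\ge 2$ and $m\ge 1$, we have $w(B_1),w(B_2)\ge 2m+\ell+1$. Also $w(X_n)\ge w(Z_\ell)\ge 1$, and so
$w(B_1\cap N[X_n])\ge m+\ell$ by (A2). Take the least $j$ such that $w(B_i\cap N[X_j])\ge m+\ell$ for some $i$, and let $X=X_j$.
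The first bullet holds by (1). The minimality of $j$ and (A1) give $w(B_i\cap N[X])< m+\ell+1$ for both values of $i$, and the
second bullet follows.\bbox

For a rooted tree $T$ and a set $Y\subseteq V(G)$, let $R_T(Y)$ be the set of vertices $v$ such that some copy of $T$ has root $v$
and all its other vertices in $Y$. A {\em $(T,m)$-base in $W$} is a set $Y\subseteq W$ with
$$w(W\cap R_T(Y))\ge m\qquad\mbox{and}\qquad w(W\setminus N[Y])\ge m.$$
We say that $T$ is {\em $c$-common} if, for all $m\ge 1$, in every set of weight at least $cm$ there is a $(T,m)$-base with waste at most $c$.
The one-vertex tree is $c$-common for all $c\ge 1$, as we may take $Y=\emptyset$.

\begin{thm}\label{step}
Let $T$ be a $c$-common rooted tree, where $c\ge 3\ell$. Let $T^+$ be obtained from $T$ by either
\begin{itemize}
\item[(a)] adding a new vertex adjacent to the root, and making it the new root; or
\item[(b)] attaching a path with at most $\ell$ edges to the root, by one of its ends, and keeping the same root.
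\end{itemize}
Then $T^+$ is $c^3$-common.
\end{thm}
\Proof
Let $m\ge 1$ and $w(W)\ge c^3m$. We will find a $(T^+,m)$-base in $W$ that is the union of two sets of waste at most $c$;
this suffices, as $2c\le c^3$. Take a $(T,c^2m)$-base $Y_1$ in $W$ with waste at most $c$. The sets
$$A_1=W\cap R_T(Y_1)\qquad\mbox{and}\qquad C_1=W\setminus N[Y_1]$$
have weight at least $c^2m$.

In case (a), apply \ref{grow} with $Z=A_1$ and $B_1=B_2=C_1$, obtaining $X\subseteq A_1$. Each $v\in C_1\cap L(X)$ has a neighbour
$x\in X$, and $x$ is the root of a copy of $T$ with its other vertices in $Y_1$. Since $v\notin N[Y_1]$, adding $v$ gives a copy of $T^+$
with root $v$. So $C_1\cap L(X)\subseteq R_{T^+}(Y_1\cup X)$, while $C_1\setminus N[X]$ is disjoint from $N[Y_1\cup X]$. Both sets have weight
at least $m$, and so $Y_1\cup X$ is the required base.

In case (b), gluing a copy of $T$ to an initial part of a leg shows:

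\medskip
\noindent(1) {\em If $Y$ and $X$ are anticomplete, then $R_T(Y)\cap L(X)\subseteq R_{T^+}(Y\cup X)$.}
\medskip

Use the hypothesis again, to take a $(T,cm)$-base $Y_2$ in $C_1$ with waste at most $c$. Then $Y_2$ is anticomplete to $Y_1$, and the sets
$$A_2=C_1\cap R_T(Y_2)\qquad\mbox{and}\qquad C_2=C_1\setminus N[Y_2]=W\setminus N[Y_1\cup Y_2]$$
have weight at least $cm$. If $w(A_1\cap L(Y_2))\ge m$, then $Y_1\cup Y_2$ is the required base, by (1). So assume not, and put
$B_1=A_1\setminus N[Y_2]$ and $B_2=A_2$. As $Y_2$ has waste at most $c$, and $c\ge 6$, we have
$$w(B_1)\ge c^2m-m-c\ge cm.$$
Moreover $B_1\subseteq R_T(Y_1)\setminus N[Y_2]$ and $B_2\subseteq R_T(Y_2)\setminus N[Y_1]$.

Apply \ref{grow} to $B_1,B_2$ with $Z=C_2$, obtaining $X\subseteq C_2$ and $i\in\{1,2\}$ with $w(B_i\cap L(X))\ge m$. Since $X$ is
anticomplete to $Y_i$, (1) gives $B_i\cap L(X)\subseteq R_{T^+}(Y_i\cup X)$. The set $B_{3-i}\setminus N[X]$ has weight at least $m$ and
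is disjoint from $N[Y_i\cup X]$. Hence $Y_i\cup X$ is the required base.\bbox

We finish by deducing \ref{main}, with an explicit constant. (A graph that carries a mass has a vertex, so \ref{main} is vacuous for the
one-vertex tree.)

\begin{thm}\label{explicit}
Let $T$ be a caterpillar subdivision with $t\ge 2$ vertices, and let $\epsilon=(3t)^{-3^t}$. Whenever $\mu$ is a mass on a $T$-free
graph $G$, there is a vertex $v$ with $\max(\mu(\{v\}),\mu(N(v)))\ge \epsilon$, or there are two anticomplete sets of mass at least
$\epsilon$ each.
\end{thm}
\Proof
Suppose that neither outcome holds. Then $w=\mu/(2\epsilon)$ satisfies (A1), and it satisfies (A2) because $X$ is always anticomplete to
$V(G)\setminus N[X]$. Take $\ell=t$.

Let $p_1,\ldots,p_r$ be the vertices, in order, of a path of $T$ through all vertices of degree greater than two. The rest of $T$ consists
of paths, each attached by one end to some $p_i$. Start with $p_1$ and attach its paths by operation (b) of \ref{step}; then add $p_2$ by
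operation (a) and attach its paths; and so on. This builds $T$, rooted at $p_r$, in at most $t-1$ steps. The one-vertex tree is $3t$-common,
and so by \ref{step}, $T$ is $c$-common for some $c\le (3t)^{3^{t-1}}$. Since $w(V(G))=1/(2\epsilon)\ge c$, there is a $(T,1)$-base $Y$ in $V(G)$.
But then $R_T(Y)\ne\emptyset$, so $G$ has a copy of $T$, a contradiction.\bbox

\end{document}
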